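\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rules}{\mathsf{R}}
\newcommand{\Fam}{\mathcal{C}}
\newcommand{\Dia}{\Diamond}
\newcommand{\hearts}{\heartsuit}
\newcommand{\name}[1]{\langle #1\rangle}
\newcommand{\Triv}{\mathit{Triv}}

\title{Generic Limits of Modal Cut Elimination:\\
S5, the Modal Cube and the Extensions of S4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a modal logic to have a cut-free sequent calculus. It applies to arbitrary modal signatures and to all calculi, finite or not, whose rules have bounded depth and the signed subformula property. It follows that $S5$ has no such calculus, and that exactly eight of the fifteen logics of the modal cube have one. Of the continuum of consistent normal extensions of $S4$, exactly three have one: $S4$, $S4.3$ and $\Triv$.

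We also allow rules to reverse the polarity of modal formulas and their arguments, as the usual rules for provability logic and conditional logics do. The answer for the cube is then unchanged, and Lewis' conditional logics with uniformity and total reflexivity have no calculus either. The extensions of $S4$ that have one are $\Triv$ and the cluster-extensible logics not containing $S5$. In both formats, it is decidable whether a finitely axiomatised extension of $S4$ has a calculus.
\end{abstract}

\noindent\emph{Keywords:} Modal Logic, Proof Theory, Cut Elimination, Conditional Logic

\section{Introduction}

A cut-free sequent calculus is among the most useful things that one can have for a logic, since it reduces provability to a search through subformulas. Much effort has therefore gone into generic methods that produce such calculi from axioms. Pattinson and Schr\"oder~\cite{PS} isolate a condition on modal rules, absorption, that guarantees cut elimination, and they obtain calculi by adding rules until the condition holds. Methods of this kind give sufficient conditions on \emph{calculi}. When they fail, they do not tell us whether the \emph{logic} has some other cut-free calculus. The oldest instance of this problem is $S5$. Its natural calculus has been known to need cut since the work of Ohnishi and Matsumoto~\cite{OM}, and the search for a replacement has motivated many extensions of Gentzen's formalism.

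Here, we give a criterion on logics that is both necessary and sufficient. We assume little about a calculus. Its rules are closed under substitution, they inspect formulas only to a bounded depth, and their premises consist of signed subformulas of the conclusion. We call such a calculus \emph{cut-free}. There is no restriction on the number of rules, premises or principal formulas, or on the handling of contexts. We speak of a \emph{weakly cut-free} calculus if rules may also reverse the sign of a modal formula or of anything that they can see inside it.

The criterion (Theorem~\ref{thm:criterion}) rests on the observation that a rule cannot distinguish a sequent from another one with the same outline. If the outline of an inconsistent sequent can be filled in consistently, and in a way that never offers a useful premise, then no rule can make progress on it. We show that this is the only obstruction, and derive the following results.
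\begin{enumerate}
\item $S5$ has no weakly cut-free calculus. The logics of the modal cube that have one are $K$, $KD$, $T$, $K4$, $KD4$, $S4$, $K45$ and $KD45$, whose known calculi are cut-free (Theorem~\ref{thm:cube}). Lewis' conditional logics $VTU$, $VWU$, $VCU$, $VTA$ and $VWA$ have none (Corollary~\ref{cor:lewis}).
\item The consistent normal extensions of $S4$ with a cut-free calculus are $S4$, $S4.3$ and $\Triv$. Those with a weakly cut-free calculus form an explicit countable family, determined by bounds on cluster size and branching (Theorem~\ref{thm:main}).
\item Given an axiom $A$, one can decide whether $S4+A$ has a calculus of either kind (Theorem~\ref{thm:dec}).
\end{enumerate}

\paragraph{Related work}
The closest earlier result is due to Lellmann and Pattinson~\cite{LP}. They show that $S5$ has no calculus of rules with context restrictions \emph{for which cut elimination follows by the standard permutation argument}. We make no assumption on how completeness is proved.

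Iemhoff~\cite{Ie} and Akbar Tabatabai and Jalali~\cite{AJ} exclude calculi of certain forms by showing that they entail interpolation; see~\cite{GJK} for a survey. Their formats are incomparable with ours. That method cannot exclude $S5$, $KB$ or $S4.2$, which have interpolation, and its formats omit the cut-free calculus for $S4.3$, which lacks it.

Semantic criteria for a \emph{given} rule set are developed by Lahav and Avron~\cite{LA} and by Bezhanishvili and Ghilardi~\cite{BG}. Our locally consistent families are related to these, and to the consistency properties familiar from tableaux. Cluster-extensible logics were introduced by Je\v r\'abek~\cite{Je} in the study of admissible rules, and our formulas for cluster types play the role of his axioms. We also use frame formulas and the selection of maximal points in the manner of Fine~\cite{F74,F85}.

\section{Preliminaries and Notation}

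We fix a countable set $\Lambda$ of modal operators with arities. Formulas are in negation normal form:
\[
A,B::=\top\mid\bot\mid p\mid\neg p\mid A\land B\mid A\lor B\mid
\hearts(A_1,\dots,A_n)\mid\overline\hearts(A_1,\dots,A_n),
\]
where $p$ is a variable and $\hearts\in\Lambda$. Negation is the involution given by the De Morgan laws and $\neg\hearts(A_1,\dots,A_n)=\overline\hearts(\neg A_1,\dots,\neg A_n)$, and $\to$ is an abbreviation. The dual of $\Box$ is written $\Dia$.

Constants and the literals $p$, $\neg p$ have no proper subformulas, so subformulas automatically carry their sign. A formula is \emph{modal} if its main connective is some $\hearts$ or $\overline\hearts$. The \emph{depth} of a formula is the height of its syntax tree; literals and constants have depth $0$.

A \emph{logic} $L$ is a set of formulas that contains the tautologies and is closed under modus ponens, substitution and replacement of equivalents. Here, $A$ and $B$ are \emph{equivalent} if $A\leftrightarrow B\in L$. A \emph{sequent} is a finite set $\Gamma$ of formulas, which we read on the left of the turnstile. It is \emph{inconsistent} if $\neg\bigwedge\Gamma\in L$, and \emph{consistent} otherwise. Note that $\Gamma$ is consistent whenever one of its substitution instances $\Gamma\sigma$ is.

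For normal logics we use the standard terminology of~\cite{CZ}. An \emph{$L$-frame} is a Kripke frame validating $L$. An \emph{$L$-model} is a generated submodel of the canonical model of $L$. A sequent is consistent iff it is true at some point of an $L$-model. We write $\Triv$ for the logic of a single reflexive point.

\section{Cut-Free Sequent Systems}

We first say what it means for a logic to have a cut-free calculus.

\begin{defn}
A \emph{rule} $\Gamma_1\dots\Gamma_m/\Gamma_0$ consists of $m\ge0$ premises and a conclusion, all of them sequents. Given a set $\Rules$ of rules, the \emph{derivable} sequents are defined inductively: $\Gamma$ is derivable if, for some rule in $\Rules$ and some substitution $\sigma$, we have $\Gamma_0\sigma\subseteq\Gamma$ and all of $\Gamma_1\sigma,\dots,\Gamma_m\sigma$ are derivable. We call $\Rules$ a \emph{calculus for $L$} if the derivable sequents are exactly the inconsistent ones.
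\end{defn}

\noindent
Every rule of a calculus for $L$ is \emph{admissible}: whenever $\Gamma_0\sigma$ is consistent, so is $\Gamma_i\sigma$ for some $i\ge1$.

\begin{defn}\label{defn:cutfree}
A rule is \emph{cut-free} if every formula in a premise is a subformula of a formula in the conclusion. It is \emph{weakly cut-free} if the premises may in addition contain $\neg B$ whenever $B$ is a subformula of a modal formula occurring in the conclusion.

A calculus has \emph{depth $d$} if all formulas in the conclusions of its rules have depth at most $d$. It is \emph{(weakly) cut-free} if it has depth $d$ for some $d$ and all its rules are (weakly) cut-free.
\end{defn}

\noindent
A schema with contexts stands for infinitely many rules of the same depth, one for each size of the contexts.

\begin{ex}\label{ex:rules}
Let $X$ range over finite sets of variables. The propositional rules consist of the axioms $\{\bot\}$ and $\{p,\neg p\}$ together with
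\[
\frac{X,p,q}{X,p\land q}\qquad\qquad\frac{X,p\quad X,q}{X,p\lor q}.
\]
They are cut-free, and so are the first two of the modal rules
\[
(K)\;\frac{X,q}{\Box X,\Dia q}\qquad
(S4.3)\;\frac{\big(\Box X,\,q_i,\,\{\Dia q_j\mid j\ne i\}\big)_{1\le i\le n}}{\Box X,\Dia q_1,\dots,\Dia q_n}\qquad
(GL)\;\frac{X,\Box X,q,\Box\neg q}{\Box X,\Dia q}.
\]
The rule $(GL)$ is only weakly cut-free. The same holds for the conditional rules of~\cite{PS}, whose premises contain antecedents with both signs. Calculi with finitely many context restrictions in the sense of~\cite{LP} are also weakly cut-free. The weak format even permits a cut on $p$ when $\Box p$ occurs in the conclusion.
\end{ex}

\begin{rem}
\begin{enumerate}
\item A two-sided or right-handed calculus, on multisets or lists and with explicit negation, yields a calculus in our sense. One reads $\Gamma\Rightarrow\Delta$ as $\Gamma,\neg\Delta$ and passes to negation normal form. Our negative results therefore cover such calculi as well.
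\item Each restriction in Definition~\ref{defn:cutfree} is needed for the question to have content. Without a bound on depth, one can take all inconsistent sequents as axioms. Without a subformula condition, one can keep cut. If the sign of every subformula may be reversed, then repeated cuts on immediate subformulas yield the analytic cut rule, which is known to suffice for $S5$~\cite{Ta}. The known cut-free formulations of $S5$ on ordinary sequents leave our format, e.g.\ by introducing new boxes~\cite{Fit} or by imposing conditions on whole derivations~\cite{Br}.
\end{enumerate}
\end{rem}

\section{A Generic Criterion for Cut-Free Calculi}

Throughout this section, $L$ is an arbitrary logic. We describe what a rule of depth one can see of a sequent, and then show that greater depth does not help.

Put $\name\top=\top$ and $\name\bot=\bot$. For every other formula $A$ choose a literal $\name A$, its \emph{name}. We require that $\name{\neg A}=\neg\name A$, and that names have distinct variables otherwise. The \emph{shape} of a compound formula $A=c(A_1,\dots,A_n)$ is
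\[
[A]=c(\name{A_1},\dots,\name{A_n}).
\]
For literals and constants we put $[A]=\name A$. Let $\pi$ be the substitution with $\name A\pi=A$ for all $A$; then also $[A]\pi=A$.

\begin{defn}\label{defn:twin}
The \emph{outline} of a sequent $H$ is $H^\circ=\{\name A,[A]\mid A\in H\}$. The \emph{view} $V(H)$ consists of the subformulas of members of $H^\circ$. The \emph{wide view} also contains the negations of all subformulas of modal members of $H^\circ$.

Let $\Fam$ be a family of sequents and $H\in\Fam$. A substitution $\tau$ is a \emph{twin} of $H$ if
\begin{enumerate}
\item $H^\circ\tau$ is consistent, and
\item for every $\Theta\subseteq V(H)$ such that $\Theta\tau$ is consistent, $\Theta\pi$ is consistent or is contained in a member of $\Fam$.
\end{enumerate}
We call $\Fam$ \emph{locally consistent} if each of its members has a twin. Twins and local consistency \emph{for the wide view} are defined in the same way.
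\end{defn}

\noindent
In other words, a twin fills the outline of $H$ consistently. An admissible rule must then have a premise that is consistent under the twin. By the second condition, the actual instance of this premise is either unprovable or leads back into $\Fam$.

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item $L$ has a cut-free calculus.
\item All members of all locally consistent families are consistent.
\item $L$ has a cut-free calculus of depth one.
\end{enumerate}
The same holds for weakly cut-free calculi and the wide view.
\end{thm}

\begin{proof}
We treat both statements together, writing $V(H)$ for the appropriate view. The implication from (3) to (1) is trivial.

\emph{From (2) to (3).} Let $\Rules$ consist of all admissible (weakly) cut-free rules of depth one. Derivable sequents are then inconsistent. Let $\Fam$ be the family of underivable sequents.

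For $H\in\Fam$, let $r_H$ be the rule with conclusion $H^\circ$ whose premises are all $\Theta\subseteq V(H)$ such that $\Theta\pi$ is derivable. This rule is (weakly) cut-free and has depth one. It is not in $\Rules$, since its instance under $\pi$ would derive $H$. So it is not admissible: some $\tau$ makes $H^\circ$ consistent and all the premises inconsistent. This $\tau$ is a twin of $H$. Thus $\Fam$ is locally consistent, and by (2) every underivable sequent is consistent.

\emph{From (1) to (2).} Let $\Rules$ be a (weakly) cut-free calculus for $L$ of depth $d\ge1$, and let $\Fam$ be locally consistent. We space out the connectives of a formula so that no rule sees two nested ones. Call the contexts $\top\land(\cdot)$ and $\bot\lor(\cdot)$ \emph{wrappers}, and define \emph{padded} formulas $F$ and their \emph{cores} $|F|$ inductively.
\begin{itemize}
\item Literals and constants are padded and are their own cores.
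\item If $F$ is padded, then so are $\top\land F$ and $\bot\lor F$, with core $|F|$.
\item If $F_1,\dots,F_n$ are padded and each begins with at least $d$ nested wrappers, then $c(F_1,\dots,F_n)$ is padded, with core $c(|F_1|,\dots,|F_n|)$. Here $c$ is $\land$, $\lor$ or a modal operator.
\end{itemize}
The last two clauses do not overlap, since $F_1$ is not a constant in the third. Padded formulas are closed under subformulas and negation, and $|\neg F|=\neg|F|$. Each padded formula is equivalent to its core, and every formula is the core of a padded one.

Call a sequent $\Gamma$ of padded formulas \emph{protected} if $|\Gamma|$ is consistent or is contained in $H\cup\{\top\}$ for some $H\in\Fam$. It suffices to show that no protected sequent is derivable. Indeed, a padded copy of any $H\in\Fam$ is then underivable, so that $H$ is consistent.

Suppose otherwise, and take a derivation of least height of a protected sequent $\Gamma$. Let it end with the rule $\Gamma_1\dots\Gamma_m/\Gamma_0$ and the substitution $\sigma$. As $\Gamma$ is inconsistent, $|\Gamma|\subseteq H\cup\{\top\}$ for some $H\in\Fam$. Let $\tau$ be a twin of $H$. For each variable $p$ of $\Gamma_0$ the formula $p\sigma$ is padded, and we put $p\rho=\name{|p\sigma|}$.

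Consider $P_0\in\Gamma_0$ and $A=|P_0\sigma|$. The formula $P_0$ consists of some wrappers, followed by a literal, a constant or the main connective of $A$. The constant of a wrapper may be represented in $P_0$ by a literal, which $\rho$ then maps to that constant. If $P_0$ contains the main connective of $A$, then the arguments of this connective have depth less than $d$, so each consists of wrappers followed by a literal.

Hence, for every subformula $P$ of $P_0$, the formula $P\rho$ is equivalent to a formula $P^*$ with $P^*\pi=|P\sigma|$, where $P^*$ is a constant, $\name A$, or a subformula of $[A]$. Moreover:
\begin{itemize}
\item $P_0^*$ is $\name A$ or $[A]$;
\item if $P$ lies within a modal subformula of $P_0$, then $A$ is modal and $P^*$ is a constant or a subformula of $[A]$. In this case we put $(\neg P)^*=\neg P^*$.
\end{itemize}
By the first point, $\Gamma_0\rho\tau$ is consistent. By admissibility, so is $\Gamma_i\rho\tau$ for some $i\ge1$. For each $P\in\Gamma_i$, the formula $P^*$ is a constant or belongs to $V(H)$, and it is not $\bot$. Let $\Theta=\{P^*\mid P\in\Gamma_i\}\setminus\{\top\}$. Then $\Theta\subseteq V(H)$, the sequent $\Theta\tau$ is consistent, and $|\Gamma_i\sigma|\subseteq\Theta\pi\cup\{\top\}$. As $\tau$ is a twin, $\Gamma_i\sigma$ is protected. It has a lower derivation than $\Gamma$, a contradiction.
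\end{proof}

\noindent
In most applications, a twin simply replaces some subformulas by others. Call a formula \emph{visible} in $H$ if it is a member of $H$, an immediate subformula of a member, or the negation of a modal member or of one of its arguments.

\begin{lemma}\label{lem:replace}
Let $H\in\Fam$, and let $A\mapsto A'$ be a map on formulas that fixes the constants and commutes with negation. Suppose that
\begin{enumerate}
\item $A'$ is equivalent to $c(A_1',\dots,A_n')$ for every compound $A=c(A_1,\dots,A_n)\in H$;
\item $H'$ is consistent;
\item every set $\Theta$ of visible formulas for which $\Theta'$ is consistent is itself consistent or is contained in a member of $\Fam$.
\end{enumerate}
Then $H$ has a twin for the wide view.
\end{lemma}

\begin{proof}
Put $\name A\tau=A'$. For each $P$ in the wide view, $P\pi$ is visible and $P\tau$ is equivalent to $(P\pi)'$.
\end{proof}

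\noindent
When we use this lemma, we specify $A'$ only for the formulas that matter, and only for one of $A$ and $\neg A$.

\section{Applications: The Modal Cube and Conditional Logics}

We begin with logics that contain a form of the symmetry axiom. In the next proposition the signature is arbitrary. We let $\Dia A$ stand for a fixed modal operator applied to $A$ or $\neg A$ in one argument place and to constants in the others, and put $\Box A=\neg\Dia\neg A$.

\begin{propn}\label{prop:sym}
Let $B=p\land\Box p$, and suppose that
\begin{enumerate}
\item[(a)] $\neg\Dia\bot$ and $\Dia B\to p$ belong to $L$;
\item[(b)] each of $\Dia\top$ and $\neg p\land\Dia p$ is consistent;
\item[(c)] $p\to\Dia p$ belongs to $L$, or $B\land\neg\Dia B$ is consistent.
\end{enumerate}
Then $L$ has no weakly cut-free calculus.
\end{propn}

\begin{proof}
The sequent $H=\{\top,\neg p,\neg B,\Dia B\}$ is inconsistent by (a). We apply Lemma~\ref{lem:replace} to $\Fam=\{H\}$. Apart from members of $H$, only $B$, $\neg\Dia B$, $\neg\Box p$ and $\bot$ can be visible. Put
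\[
p'=B'=p,\qquad(\Box p)'=\top,\qquad(\Dia B)'=\Dia p.
\]
The first condition of the lemma holds, and $H'$ is consistent by (b).

Let $\Theta'$ be consistent. Then $\Theta$ contains neither $\neg\Box p$ nor $\bot$. If it contains both $B$ and $\neg\Dia B$, then it contains nothing else except possibly $\top$. In this case $p\land\neg\Dia p$ is consistent, so $\Theta$ is consistent by (c). Otherwise $\Theta$ is contained in one of
\[
H,\qquad\{\top,B,\Dia B\},\qquad\{\top,\neg p,\neg B,\neg\Dia B\}.
\]
The second of these is consistent, as we see by substituting $\top$ for $p$. So is the third, by substituting $\bot$. Thus $\{H\}$ is locally consistent for the wide view, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{cor}\label{cor:ktb}
No consistent normal extension of $KTB$ other than $\Triv$ has a weakly cut-free calculus. In particular, $S5$ has none.
\end{cor}

\noindent
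For conditional logics, we take $\Dia A=\neg(A\Rightarrow\bot)$. In Lewis' logics with uniformity or absoluteness and with total reflexivity, this operator obeys the laws of $S5$~\cite{Le}. Each of the five logics below has a model in which two worlds are possible relative to each other, so (b) holds.

\begin{cor}\label{cor:lewis}
None of $VTU$, $VWU$, $VCU$, $VTA$ and $VWA$ has a weakly cut-free calculus.
\end{cor}

\noindent
This explains why calculi for such logics use additional structure, such as hypersequents~\cite{GLOP}. We now return to the unimodal language and turn to the Euclidean logics.

\begin{propn}\label{prop:k5}
Neither $K5$ nor $KD5$ has a weakly cut-free calculus.
\end{propn}

\begin{proof}
Let $E=(q\land\Box p)\lor(\neg q\land\Dia\neg p)$ and $A=r\land E$. Let $\Fam$ consist of the two sequents
\[
H=\{\Box A,\ \Dia q,\ \Dia\neg q,\ \neg A,\ \neg r,\ l\}\qquad(l\in\{q,\neg q\}).
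\]
Both are inconsistent, since in a Euclidean frame all successors of a point agree on $\Box p$. The other visible formulas are $\neg l$, $A$, $\neg\Box A$, $\neg\Dia q$, $\neg\Dia\neg q$ and $\neg E$. With $G=r\land\Dia\neg r$, put
\[
r'=A'=G,\qquad E'=\top,\qquad(\Box A)'=\Box G,
\]
and leave the formulas in $q$ unchanged.

To satisfy $H'$, take a three-point cluster whose points satisfy $q\land r$, $\neg q\land r$ and $\neg r$, respectively. Add a root that satisfies $\neg r\land l$ and sees just the first two points. This frame is serial and Euclidean.

Now let $\Theta$ be a set of visible formulas such that $\Theta'$ is true at a point $x$ of an $L$-model. Then $\neg E\notin\Theta$.

\emph{Case $\Box G$ is false at $x$.} Take a root that sees all points of a cluster. Give $q$ at the root its value at $x$, and in the cluster the values that it has at the successors of $x$. Make $r$ false in the cluster, and true at the root iff $G$ holds at $x$. Make $p$ true throughout the cluster if $q$ holds at $x$, and false throughout otherwise. Then $\Theta$ is true at the root.

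\emph{Case $\Box G$ is true at $x$.} Then $G$ is false at $x$. If $\Dia q$ and $\Dia\neg q$ both hold at $x$, then $\Theta$ is contained in a member of $\Fam$. Otherwise take a root with $\neg r$ and with the value that $q$ has at $x$. If $x$ has successors, they agree on $q$. In that case give the root a single reflexive successor, with this value for both $q$ and $p$, and with $r$ true. If $x$ has no successors, then $L=K5$ and we add none. Again $\Theta$ is true at the root of an $L$-frame.

The claim follows by Lemma~\ref{lem:replace} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{thm}\label{thm:cube}
The logics $K$, $KD$, $T$, $K4$, $KD4$, $S4$, $K45$ and $KD45$ have cut-free calculi. The other seven logics of the modal cube, namely $KB$, $KDB$, $KTB$, $KB5$, $S5$, $K5$ and $KD5$, have no weakly cut-free calculus.
\end{thm}

\begin{proof}
The standard calculi for the first eight logics are cut-free in our sense~\cite{Go,Shv}. In view of Corollary~\ref{cor:ktb} and Proposition~\ref{prop:k5}, it remains to treat $KB$, $KB5$ and $KDB$. Conditions (a) and (b) of Proposition~\ref{prop:sym} are clear for these. As for (c), the formula $B\land\neg\Dia B$ is true at a $p$-point without successors, which suffices for $KB$ and $KB5$. For $KDB$, take an irreflexive symmetric path of three points, with $p$ true at the first two only. The formula is true at the first point.
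\end{proof}

\section{Applications: Sequent Calculi for Extensions of $S4$}

From now on, $L$ is a consistent normal extension of $S4$. Frames are preorders, and $x$ \emph{sees} $y$ if $x\le y$. We repeatedly use the standard argument behind frame formulas.
\begin{quote}
(F)\quad If an $L$-model has a p-morphism onto a finite frame $F$ whose fibres are definable by formulas, then $F$ is an $L$-frame.
\end{quote}
This holds because every valuation on $F$ pulls back to a substitution. In particular, the one-point frame is an $L$-frame.

\subsection{Cluster Types}

\begin{defn}
A cluster of a finite frame has \emph{type} $(k,n)$ if it has $k$ points and $n$ immediate successor clusters. We write $(k,n)\le(k',n')$ if $k\le k'$, $n\le n'$, and $n=0$ iff $n'=0$. A \emph{type set} is a downward closed set $T$ of types that contains $(1,0)$. A \emph{$T$-frame} is a finite frame all of whose clusters have types in $T$, and $L_T$ is the logic of all $T$-frames.
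\end{defn}

\noindent
The logics $L_T$ are the consistent cluster-extensible logics above $S4$ in the sense of~\cite{Je}. By Dickson's lemma there are only countably many.

\begin{ex}\label{ex:types}
By the usual finite model theorems~\cite{CZ}, the set of all types gives $S4$, and the types with $n\le1$ give $S4.3$. The types with $k=1$ give $Grz$, and those with $n=0$ give $S5$. The set $\{(1,0)\}$ gives $\Triv$, and adding all types with $n\ge1$ to it gives $S4.1$.
\end{ex}

\noindent
We next express types by formulas. Given $(k,n)$, take $k+n$ variables. Let $e_1,\dots,e_k,s_1,\dots,s_n$ be the Boolean formulas saying that exactly the first, exactly the second, etc., of these variables is true. Put
\[
e=\bigvee_ie_i,\qquad\qquad\delta=e\land\bigwedge_i\Dia e_i\land\bigwedge_j\Dia s_j.
\]
If $n=0$, put $\gamma=\Box\delta$. Otherwise put
\[
\gamma=\Box\Big((e\to\delta)\land(\neg e\to\Box\neg e)\land\bigwedge_j(\neg e\land\Dia s_j\to s_j)\Big).
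\]
We write $T(L)$ for the set of types $(k,n)$ for which $\delta\land\gamma$ is consistent.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item The formula $\delta\land\gamma$ is satisfiable in a finite frame iff that frame has a cluster of type $\ge(k,n)$.
\item If $(k,n)\in T(L)$, then some $L$-frame with at most $k+n+1$ points has a cluster of type $\ge(k,n)$.
\end{enumerate}
Consequently $T(L)$ is a type set, and $T(L_T)=T$ for every type set $T$.
\end{lemma}

\begin{proof}
(1) Given such a cluster, distribute $e_1,\dots,e_k$ over its points. Make $s_j$ true on its $j$-th immediate successor cluster for $j\le n$, and make the variables false elsewhere. Then $\delta\land\gamma$ holds in the cluster.

Conversely, let $\delta\land\gamma$ hold at $x$, and take a maximal cluster $K$ above $x$ that contains an $e$-point. By $\gamma$, all points of $K$ satisfy $\delta$. By maximality, $K$ contains an $e_i$-point for every $i$. If $n=0$, then $K$ is final. Otherwise $K$ sees all the $s_j$, while each of its immediate successors consists of $\neg e$-points and so sees at most one of them. Thus $K$ has at least $n$ immediate successors.

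(2) Take an $L$-model generated by a point satisfying $\delta\land\gamma$. Let $E_i$ and $S_j$ be the sets defined by $e_i$ and $s_j$, and let $Z$ consist of the remaining points. By $\gamma$, the sets $Z$ and $S_j\cup Z$ are upward closed, and $Z$ is empty if $n=0$. Let $S_j^+$ consist of the points of $S_j$ that see $Z$.

Choose an $e$-point that sees as few as possible of the sets $Z,S_1^+,\dots,S_n^+$, and pass to the submodel that it generates. There, every $e$-point sees each of these sets that is still nonempty. For each $j$ with $S_j^+\ne\emptyset$, move the upward closed set $S_j\setminus S_j^+$ from $S_j$ to $Z$.

Now all points in the same block of the partition into the $E_i$, the $S_j$ and (if nonempty) $Z$ see the same blocks. So the quotient map is a p-morphism with definable fibres. The quotient has a root cluster of size $k$ with $n$ or $n+1$ immediate successors, and with none if $n=0$. It is an $L$-frame by (F).

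By (1) and (2), $T(L)$ consists of the types below those that occur in finite $L$-frames, so it is a type set. By (1), $T(L_T)\subseteq T$. For the converse, if $(k,n)\in T$, then a $k$-point cluster below $n$ final points is a $T$-frame.
\end{proof}

\noindent
The next lemma says that, as far as finitely many formulas can tell, every point looks like a cluster whose type is in $T(L)$.

\begin{lemma}\label{lem:step}
Let $x$ be a point of an $L$-model and $\mathcal B$ a finite set of formulas. Write $D(y)$ for the set of all $B\in\mathcal B$ such that $\Dia B$ holds at $y$. Then there are a type $(k,n)\in T(L)$ with $k,n\le2^{|\mathcal B|}$ and points $y_1,\dots,y_k,z_1,\dots,z_n\ge x$ such that
\begin{enumerate}
\item $D(y_i)=D(x)$ and $D(z_j)\subsetneq D(x)$ for all $i,j$;
\item every $B\in D(x)$ is true at some $y_i$ or belongs to some $D(z_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
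The \emph{profile} of $y$ is the pair consisting of $D(y)$ and the set of members of $\mathcal B$ true at $y$. Among the points $y\ge x$ with $D(y)=D(x)$, choose one that sees the fewest profiles, and pass to the submodel that it generates. Let $E$ be the set of its points with $D(y)=D(x)$. Every point of $E$ sees every profile that occurs in the submodel. The complement of $E$ is upward closed, since $D$ decreases along $\le$.

Let $E_1,\dots,E_k$ be the classes of points of $E$ with equal profile. Let $D_1,\dots,D_n$ be the maximal values of $D$ outside $E$, and put $S_j=\{z\mid D(z)=D_j\}$. By maximality, a point outside $E$ that sees $S_j$ belongs to $S_j$. All these sets are definable and pairwise disjoint. Substituting their definitions for the variables makes $\delta\land\gamma$ true at the root, so $(k,n)\in T(L)$.

Choose $y_i\in E_i$ and $z_j\in S_j$. Any $B\in D(x)$ is true at some point $u$ of the submodel. If $u\in E_i$, then $B$ is true at $y_i$. If $u\notin E$, then $B\in D(u)\subseteq D_j$ for some $j$.
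\end{proof}

\begin{propn}\label{prop:fmp}
Every consistent formula $A$ is satisfiable in a $T(L)$-frame whose size is bounded by a computable function of $A$ alone. In particular, $L_{T(L)}\subseteq L$.
\end{propn}

\begin{proof}
Let $\mathcal B$ consist of the subformulas of $A$ and their negations. For every point $x$ of an $L$-model we construct a rooted model $N_x$ on a $T(L)$-frame such that, for $B\in\mathcal B$, its root satisfies $\Dia B$ iff $B\in D(x)$. We use induction on $|D(x)|$.

Take $y_i$ and $z_j$ from Lemma~\ref{lem:step}. Let $N_x$ consist of a cluster of copies of $y_1,\dots,y_k$, placed below the disjoint union of the $N_{z_j}$. Suppose that $B\in\mathcal B$ has the same value at each $y_i$ as at its copy. Then $\Dia B$ holds in the new cluster iff $B$ is true at some $y_i$ or belongs to some $D(z_j)$, that is, iff $B\in D(x)=D(y_i)$. By induction on formulas, the supposition therefore holds for all $B\in\mathcal B$, and $N_x$ is as required.

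If $A$ holds at $x$, then $A\in D(x)$, so $A$ holds somewhere in $N_x$. The recursion has at most $|\mathcal B|+1$ levels, and cluster sizes and branching are at most $2^{|\mathcal B|}$.
\end{proof}

\subsection{Weakly Cut-Free Calculi}

The inclusion $L_{T(L)}\subseteq L$ holds for every $L$. We now show that a weakly cut-free calculus forces equality. The idea is to describe a frame in such a way that everything above its root cluster is hidden from the root. No rule can then tell this frame from any other with the same type of root.

\begin{propn}\label{prop:nec}
If $L$ has a weakly cut-free calculus, then $L=L_{T(L)}$.
\end{propn}

\begin{proof}
By Proposition~\ref{prop:fmp}, it suffices to show that every rooted $T(L)$-frame $F$ is an $L$-frame. We use induction on the size of $F$. Let the root cluster $\{c_1,\dots,c_k\}$ have type $(k,n)$, and choose points $u_1,\dots,u_n$ from its immediate successor clusters. The rest $U$ of $F$ is empty or, by the induction hypothesis, an $L$-frame.

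Let $e_i,s_j,e,\delta,\gamma$ be the formulas for $(k,n)$. Take a new variable $v$ and further new variables indexed by $U$. For $w\in U$, let $\lambda_w$ say that of the latter exactly the one indexed by $w$ is true. Put
\begin{align*}
\theta&=v\land\Box\neg e\land\bigwedge_j(s_j\to\lambda_{u_j})\land
\bigvee_{w\in U}\Big(\lambda_w\land\bigwedge_{w'\ge w}\Dia\lambda_{w'}\land\Box\bigvee_{w'\ge w}\lambda_{w'}\Big),\\
\psi&=(v\land\delta)\lor\theta.
\end{align*}
In an $L$-model generated by a point satisfying $\delta\land\Box\psi$, the $e$-points satisfy $\delta$ and all other points satisfy $\theta$. Sending $e_i$-points to $c_i$, and points with $\neg e\land\lambda_w$ to $w$, then defines a p-morphism onto $F$. By (F), it is enough to show that $\delta\land\Box\psi$ is consistent.

Let $\Delta$ consist of the subformulas of $\delta$ and their negations. Let $\Fam$ be the family of all sequents
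\[
\{\Box\psi,\ \psi,\ v\land\delta,\ v\}\cup\Phi,
\]
where $\delta\in\Phi\subseteq\Delta$ and $\Phi\cup\{\gamma\}$ is consistent. This family is nonempty, since $(k,n)\in T(L)$. By Theorem~\ref{thm:criterion}, it remains to show that $\Fam$ is locally consistent for the wide view.

We use Lemma~\ref{lem:replace}. Leave the formulas of $\Delta$ unchanged, and put
\[
(\Box\psi)'=\psi'=v'=\gamma,\qquad(v\land\delta)'=\gamma\land\delta,\qquad\theta'=\gamma\land\neg e.
\]
The first condition of the lemma holds because $\gamma$ is equivalent to $\Box\gamma$ and implies $\delta\lor\neg e$. The second holds by the definition of $\Fam$. Every visible formula is in $\Delta$ or is one of
\[
\Box\psi,\quad\psi,\quad v\land\delta,\quad v,\quad\theta,\quad\neg\psi,\quad\neg\Box\psi.
\]
Let $\Theta$ be a set of visible formulas such that $\Theta'$ is true at a point $x$ of an $L$-model. Let $\Phi_x$ be the set of members of $\Delta$ true at $x$.

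\emph{Case $\gamma$ is false at $x$.} Then $\Theta\subseteq\Phi_x\cup\{\neg\psi,\neg\Box\psi\}$. Substituting $\bot$ for $v$ makes $\psi$ false everywhere, and so makes this set true at $x$. Hence $\Theta$ is consistent.

\emph{Case $\gamma\land e$ is true at $x$.} Then $\delta\in\Phi_x$, and $\Theta$ is contained in the member of $\Fam$ given by $\Phi_x$.

\emph{Case $\gamma\land\neg e$ is true at $x$.} Then $n\ge1$ and $\Theta\subseteq\Phi_x\cup\{\Box\psi,\psi,v,\theta\}$. Put $u=u_j$ if $s_j$ holds at $x$, and $u=u_1$ if no $s_j$ does. Define a model on $U$ as follows. The variable $v$ is true everywhere, and $\lambda_w$ is true at $w$. The variables of $\delta$ have at $u$ the values that they have at $x$, and are false elsewhere.

Then $\theta$ holds everywhere in this model. At both $x$ and $u$, every $\Dia e_i$ is false and $\Dia s_j$ has the same value as $s_j$. So $\Phi_x$ holds at $u$. Thus $\Theta$ is satisfiable in the $L$-frame $U$, and is consistent.
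\end{proof}

\noindent
For the converse we need to be able to place a new point below any rooted model. This is exactly what fails in $S5$.

\begin{propn}\label{prop:suff}
Let $T$ be a type set with $(1,1)\in T$, and let $L=L_T$. Let $\Rules$ consist of all weakly cut-free rules $\Gamma_1\dots\Gamma_m/\Gamma_0$ of depth one for which
\[
\bigwedge\Gamma_0\ \land\ \bigwedge_{i=1}^m\Box\neg\bigwedge\Gamma_i
\]
is inconsistent. Then $\Rules$ is a calculus for $L$.
\end{propn}

\begin{proof}
The rules are admissible by necessitation, so derivable sequents are inconsistent. For the converse, fix a finite set $\Sigma$ of formulas that is closed under subformulas and negation. Call the maximal underivable subsets of $\Sigma$ \emph{saturated}. It suffices to show that every saturated set $H$ is true at the root of a model on a $T$-frame.

Let $r_H$ be the rule with conclusion $H^\circ$ whose premises are all subsets $\Theta$ of the wide view for which $\Theta\pi$ is derivable. As $H$ is underivable, $r_H\notin\Rules$. So $H^\circ$ is true at a point $x$ of an $L$-model, while no premise of $r_H$ is true at any $y\ge x$. For $y\ge x$, let $\Theta_y$ be the set of formulas of the wide view that are true at $y$. Then $\Theta_y\pi$ is underivable, and we extend it to a saturated set $H_y$.

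Since $H\subseteq\Theta_x\pi$, maximality gives $H=\Theta_x\pi$. This yields the following properties of every saturated set:
\begin{itemize}
\item it contains neither $\bot$ nor a complementary pair;
\item with a conjunction it contains both conjuncts, and with a disjunction at least one disjunct;
\item with $\Box A$ it contains $A$.
\end{itemize}
When we use a saturated set as a point of a model, we make a variable true there iff it belongs to the set.

Suppose that all \emph{modal} members of $H$ are true at the root of a model on a $T$-frame. Then we can add $H$ as a new point below that root, because $(1,1)\in T$. By the three properties and induction on formulas, all of $H$ is true at the new point. So it suffices to satisfy the modal members of $H$.

We do this by downward induction on the pair consisting of the number of $\Box$-formulas in $H$ and the number of modal formulas in $H$, ordered lexicographically. Apply Lemma~\ref{lem:step} to $x$ and $\mathcal B=\{\name B\mid\Dia B\in H\}$, noting that $D(x)=\mathcal B$. We obtain a type $(k,n)\in T(L)=T$ and points $y_i$, $z_j$ with the following properties.
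\begin{itemize}
\item Each $H_{y_i}$ contains all modal members of $H$.
\item Each $H_{z_j}$ contains all $\Box$-formulas of $H$. It also contains $\neg\Dia B=\Box\neg B$ for some $\Dia B\in H$, and this $\Box$-formula is not in $H$.
\item For each $\Dia B\in H$, either $B$ belongs to some $H_{y_i}$ or $\Dia B$ belongs to some $H_{z_j}$.
\end{itemize}

\emph{Case some $H_{y_i}$ has a modal member outside $H$.} Then the induction hypothesis applies to $H_{y_i}$ and gives the required model.

\emph{Case all $H_{y_i}$ have the same modal members as $H$.} By the induction hypothesis, each $H_{z_j}$ is true at the root of a model on a $T$-frame. Below the disjoint union of these $n$ models, place a cluster of $k$ points $H_{y_1},\dots,H_{y_k}$. The result is based on a $T$-frame. We show by induction on formulas that each new point satisfies its members.

The propositional cases are clear. A member $\Box A$ belongs to $H$. So $A$ belongs to every $H_{y_i}$, and $\Box A$ holds at the root of each of the $n$ models. A member $\Dia B$ also belongs to $H$, and has a witness by the last item above. In particular, all modal members of $H$ hold in the new cluster.
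\end{proof}

\subsection{Cut-Free Calculi}

The last proof used premises that state that a diamond has become false. Such premises are not available in a cut-free calculus. Without them, a chain can pass for a cluster, and a binary tree for a point with many successors.

\begin{propn}\label{prop:strict}
Let $L=L_T$ have a cut-free calculus, and let $(1,1)\in T$. Then $T$ contains all types $(k,n)$ with $n\le1$. If also $(1,2)\in T$, then $T$ contains all types.
\end{propn}

\begin{proof}
Fix $(k,n)$, where $n\le1$ or $(1,2)\in T$. Let $F$ consist of a cluster $\{c_1,\dots,c_k\}$ below $n$ final points $u_1,\dots,u_n$. Choose mutually exclusive, satisfiable Boolean formulas $\lambda_w$ for $w\in F$. Let $N$ be a model on $F$ in which $\lambda_w$ holds at $w$. Put
\[
\alpha=\bigvee_i\lambda_{c_i}\land\bigwedge_{w\in F}\Dia\lambda_w,\qquad\qquad
\psi=\alpha\lor\bigvee_j\Box\lambda_{u_j}.
\]
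Then $\psi$ holds throughout $N$. An $L$-model generated by a point satisfying $\alpha\land\Box\psi$ has a p-morphism onto $F$, with fibres defined by the $\lambda_w$. So if $\alpha\land\Box\psi$ is consistent, then $(k,n)\in T(L)=T$ by (F) and Lemma~\ref{lem:types}.

Let $H_i$ be the set of subformulas of $\Box\psi$ that are true at $c_i$. It contains $\alpha$ and $\Box\psi$, and $\Box\psi$ is its only $\Box$-formula. By Theorem~\ref{thm:criterion}, it suffices to show that $\{H_1,\dots,H_k\}$ is locally consistent.

Put $Q_{u_j}=\Box\lambda_{u_j}$, put $Q_{c_i}=\lambda_{c_i}$ for $i\ge2$, and let $Q_{c_1}$ be the negated disjunction of all of these. The formulas $Q_w$ partition every $L$-model. Moreover, if a $Q_w$-point sees a $Q_{w'}$-point, then $w\le w'$. Define $\tau$, up to equivalence, by
\[
\name A\tau=\bigvee\{Q_w\mid A\text{ is true at }w\text{ in }N\}.
\]
We check that $\tau$ is a twin of $H_i$.

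For the first condition, $H_i^\circ\tau$ is true at every point that satisfies $Q_{c_i}\land\bigwedge_w\Dia Q_w$. To find such a point, take a chain of $k+1$ points labelled $\lambda_{c_i},\lambda_{c_1},\dots,\lambda_{c_k}$ from the bottom up. If $n\ge1$, place above it a binary tree with $n$ leaves. Label the leaves $\lambda_{u_1},\dots,\lambda_{u_n}$ and the inner nodes $\lambda_{c_1}$. This is a $T$-frame, as type $(1,2)$ occurs only when $n\ge2$, and its root is as required.

For the second condition, let $P\in V(H_i)$, and let $P\tau$ be true at a $Q_w$-point of an $L$-model. We claim that $P\pi$ is true at $w$ in $N$. This is immediate for names and propositional shapes. For a shape $\Dia\name B$, the point sees a $Q_{w'}$-point such that $B$ is true at $w'$, and then $w\le w'$. For the shape of $\Box\psi$, it holds because $\Box\psi$ is true throughout $N$.

So if $\Theta\subseteq V(H_i)$ and $\Theta\tau$ is consistent, then $\Theta\pi$ is true at some $w\in F$. If $w=c_{i'}$, then $\Theta\pi\subseteq H_{i'}$. If $w=u_j$, then $\Theta\pi$ is satisfiable in the one-point frame and hence consistent.
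\end{proof}

\noindent
Putting the three propositions together, we obtain the classification.

\begin{thm}\label{thm:main}
Let $L$ be a consistent normal extension of $S4$.
\begin{enumerate}
\item $L$ has a weakly cut-free calculus iff $L=\Triv$ or $L=L_T$ for a type set $T$ containing $(1,1)$.
\item $L$ has a cut-free calculus iff $L$ is $S4$, $S4.3$ or $\Triv$.
\end{enumerate}
\end{thm}

\begin{proof}
A cut-free calculus for $\Triv$ is given by the propositional rules together with $X,p\,/\,X,\Box p$ and $X,p\,/\,X,\Dia p$. The known calculi for $S4$~\cite{OM} and $S4.3$~\cite{Shi,Go} are cut-free. With Proposition~\ref{prop:suff}, this gives both implications from right to left.

Now let $L$ have a weakly cut-free calculus. By Proposition~\ref{prop:nec}, $L=L_T$ for $T=T(L)$. If $(1,1)\notin T$, then all clusters of $T$-frames are final, so $L\supseteq S5$ and $L=\Triv$ by Corollary~\ref{cor:ktb}. This proves (1).

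If the calculus is cut-free and $(1,1)\in T$, then by Proposition~\ref{prop:strict}, $T$ consists either of all types or of those with $n\le1$. So $L$ is $S4$ or $S4.3$.
\end{proof}

\begin{ex}
The logics $Grz$, $Grz.3$ and $S4.1$ have weakly cut-free calculi but no cut-free ones. The logic $S4.2$ has neither: the four-point diamond shows that $(1,2)\in T(S4.2)$, but a point below two final points is not an $S4.2$-frame. No consistent logic of finite depth above $S4$ has either kind of calculus, except $\Triv$, since $(1,1)\in T$ makes all finite chains $T$-frames. This covers $S4.4$ and all other tabular logics above $S4$.
\end{ex}

\section{Deciding the Existence of Cut-Free Calculi}

For finitely axiomatised extensions of $S4$, properties such as decidability and the finite model property are undecidable~\cite{CZ93}. The existence of a cut-free calculus behaves better.

\begin{thm}\label{thm:dec}
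Given a formula $A$, one can decide whether the normal logic $S4+A$ has a cut-free calculus, and whether it has a weakly cut-free calculus. In the positive case, one can compute a decision procedure for the set of rules of such a calculus.
\end{thm}

\begin{proof}
Let $L=S4+A$. If $A$ fails in the one-point frame, then $L$ is inconsistent by (F), and the empty sequent as sole axiom is a calculus for it. Otherwise let $T=T(L)$.

By Lemma~\ref{lem:types}, we can decide whether $(k,n)\in T$ by testing $A$ on the frames with at most $k+n+1$ points. By Proposition~\ref{prop:fmp}, applied to $L_T$, a formula is consistent in $L_T$ iff it is satisfiable in a $T$-frame of computably bounded size. So $L_T$ is decidable, uniformly in $A$. Since $L_T\subseteq L$, we have $L=L_T$ iff $A\in L_T$.

By Theorem~\ref{thm:main}, $L$ therefore has a weakly cut-free calculus iff
\[
A\in L_T,\quad\text{and}\quad(1,1)\in T\text{ or }(2,0)\notin T.
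\]
It has a cut-free calculus iff one of the following holds:
\begin{itemize}
\item $A\in S4$, that is, $L=S4$;
\item $A\in S4.3$ and $(1,2)\notin T$, that is, $L=S4.3$;
\item $(1,1)\notin T$ and $(2,0)\notin T$, that is, $L=\Triv$.
\end{itemize}
In the last two items we use $L_T\subseteq L$ and Example~\ref{ex:types}. All these conditions are decidable. The three cut-free calculi are fixed, and the rule set of Proposition~\ref{prop:suff} is decidable because $L_T$ is.
\end{proof}

\section{Conclusions}

We have characterised the modal logics that have a cut-free sequent calculus by a condition that mentions only the logic, and we have evaluated this condition on the modal cube and on all normal extensions of $S4$. For the logics that fail it, $S5$ among them, no saturation of a rule set in the manner of~\cite{PS} can produce a complete calculus of bounded depth with the subformula property. One has to admit analytic cuts, formulas other than subformulas, or additional structure.

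The criterion holds for every modal signature, but our classification stops at $S4$. Over $K4$ the answer must take a different form, since $K45$ has a cut-free calculus although its frames have bounded depth. We leave this case open, together with the corresponding questions for intermediate logics and for hypersequent calculi.

\end{document}
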